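\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\Q{{\mathcal Q}}
\def\Fh{{\mathcal F}_{\rm hom}}
\def\ep{\varepsilon}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{\bf Winding Numbers and Non-minimality of Elliptic Relative Equilibria in the Planar $N$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kepler ellipses minimize the action among loops with nonzero winding number, and the elliptic Lagrangian solutions have the same property in the three-body problem. Y. Long conjectured that, for any number of bodies, the minimizers are the elliptic relative equilibria (ERE) of the globally minimal central configuration. We disprove this conjecture for every sufficiently large $N$. For a heavy body with many satellites, we construct collision-free loops in which every pair of bodies has winding number $\pm1$ and whose action is smaller than that of every homographic solution. The leading term due to the interaction of the satellites is asymptotically halved. The loops come from a closed family of near-collision Kepler motions which goes twice around the heavy body. We also disprove, with four bodies, the conjecture of Hu and Ou that every nondegenerate minimizing central configuration is collision nondegenerate and has collision index zero.
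\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 70F10, 70F16, 37J45, 70H30

\bigskip
\noindent{\bf Key Words:} action minimizer, winding number, elliptic relative equilibria, collision index, planar $N$-body problem

\section{Introduction}

Consider $N=n+1$ bodies with masses $m_0,\dots,m_n>0$ and positions $q_0,\dots,q_n\in\C$. Let $\Lambda$ be the set of collision-free configurations with center of mass at the origin, and put
$$
\I(q)=\sum_j m_j|q_j|^2,\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
$$
By scaling we fix the period to be $2\pi$. The periodic solutions of Newton's equations are the critical points of
$$
\F(q)=\int_0^{2\pi}\Big(\frac12\sum_jm_j|\dot q_j|^2+U(q)\Big)dt,\qquad q\in W^{1,2}(\R/2\pi\Z,\Lambda).
$$

After a dilation, a central configuration is a critical point $a$ of $\frac12\I+U$, and then $U(a)=\I(a)$. Each solution of the Kepler equation
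\begin{equation}\label{kep}
\ddot z=-z/|z|^3
\end{equation}
gives a homographic solution $z(t)a$. If $z$ is an ellipse, this is an {\it elliptic relative equilibrium} (ERE) in the terminology of Meyer and Schmidt \cite{MS}. When the minimal period is $2\pi/k$, its action is $3\pi k^{2/3}\I(a)$, whatever the eccentricity. Hence the least action of a $2\pi$-periodic homographic solution is
\begin{equation}\label{Fh}
\Fh=2\pi\min_\Lambda\Big(\frac12\I+U\Big).
\end{equation}
It is attained by the ERE of the globally minimal central configurations.

Write $\deg z$ for the winding number about $0$ of a loop $z$ in $\C\setminus\{0\}$, and let
$$
\Omega=\{q\in W^{1,2}(\R/2\pi\Z,\Lambda):\ \deg(q_i-q_j)\neq0\ \text{ for all } i\ne j\}.
$$
The equality $\inf_\Omega\F=\Fh$ was proved by Gordon \cite{Go} for $N=2$, and by Venturelli \cite{Ve} and Zhang and Zhou \cite{ZZ} for $N=3$; see also the survey \cite{Ch}. These theorems determine the Morse index of the Keplerian and Lagrangian orbits, which enters the stability theory of \cite{HS,HLS}. For all $N$, Chenciner and Desolneux \cite{CD} showed that the minimal relative equilibria minimize $\F$ among loops of mean zero. That space does not contain the eccentric ERE.

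Y. Long conjectured that Gordon's theorem extends to all $N>3$: {\it a collision-free periodic solution is a global minimizer of $\F$ on $\Omega$ if and only if it is an ERE of a globally minimal central configuration.} The conjecture is recorded by Hu and Ou in \cite[\S5.1]{HO}. We read the words ``non-trivial winding number'' used there as in the two- and three-body theorems, that is, as the definition of $\Omega$. As far as we know, the conjecture has not been decided for any $N\ge4$. Our main result is that it fails for all large $N$.

\begin{thm}\label{thm1}
For every $\sigma>0$ there is $n_0$ with the following property. If
$$
n\ge n_0,\qquad m_1=\dots=m_n=1,\qquad m_0\ge n^{2+\sigma},
$$
then there is a real analytic collision-free loop $q$ such that
$$
\deg(q_i-q_j)=\pm1\ \text{ for all } i\neq j,\qquad \F(q)<\Fh .
$$
In particular, no homographic solution minimizes $\F$ on $\Omega$.
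\end{thm}

The strict inequality persists on an open set of masses. The theorem applies to every central configuration of these masses. Among them is Maxwell's ring, whose ERE of any given eccentricity is linearly stable when $m_0$ is large \cite{HLO}.

The satellites need not be equal, and the gain can be measured. Multiplying all masses by one constant only rescales the problem, so we normalize
\begin{equation}\label{mass}
m_0=1,\qquad m_j=\ep\mu_j\quad(1\le j\le n),\qquad \sum_{j=1}^n\mu_j=1.
\end{equation}
Satellites which move on Kepler ellipses and do not interact have total action $3\pi\ep$. The next theorem compares the remaining terms.

\begin{thm}\label{thm2}
For every $\tau\in(0,\frac12)$ there is $\mu_*>0$ such that, for any $n$ and any weights with $\max_j\mu_j\le\mu_*$,
$$
\limsup_{\ep\to0}\ \frac{\inf_\Omega\F-3\pi\ep}{\Fh-3\pi\ep}\le\frac12+\tau .
$$
The denominator is positive for small $\ep$.
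\end{thm}

We describe the mechanism. All Kepler ellipses of minimal period $2\pi$ have the same action, so the choice among them is made by the mutual potential of the satellites. For many satellites on a curve, this potential is dominated by close pairs, and it is inversely proportional to the length of the curve. In a minimal ERE the satellites lie near a curve which goes once around the heavy body.

Now launch the satellites at the same instant, in all directions, from a point close to the heavy body. The one launched in the direction $e^{i\phi}$ leaves approximately along the ray of $e^{2i\phi}$. Thus the satellites form a curve which goes around {\it twice}. They all collide at the launch, however. The main step is to remove these collisions in such a way that no pair gets winding number zero.

\begin{thm}\label{thm3}
For every $\delta\in(0,\pi/4)$ there is a continuous family $\Gamma_\phi$, $\phi\in\R/2\pi\Z$, of Kepler motions of minimal period $2\pi$, with $\Gamma_{-\phi}=\overline{\Gamma_\phi}$. The motion is rectilinear for $\sin\phi=0$. For $\sin\phi\ne0$ it is an ellipse, real analytic in $(\phi,t)$, with $\deg\Gamma_\phi=\sgn\sin\phi$. Moreover:

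(i) If $\phi\ne\psi$ and $\sin\phi+\sin\psi\ne0$, then $\Gamma_\phi(t)\neq\Gamma_\psi(t)$ for all $t$, and
$$
\deg(\Gamma_\phi-\Gamma_\psi)=\sgn(\sin\phi+\sin\psi).
$$

(ii) If $\delta\le|\phi|\le\pi-\delta$, then $\partial_\phi\Gamma_\phi$ has no zero, and
$$
\int_0^{2\pi}\frac{dt}{|\partial_\phi\Gamma_\phi(t)|}<\pi+\delta .
$$
\end{thm}

For a homographic ring $e^{i\phi}z(t)$ of any eccentricity, the integral in (ii) equals $2\pi$. This explains the factor $\frac12$ in Theorem \ref{thm2}.

Hu and Ou \cite[\S5.1]{HO} also proposed an infinitesimal companion of Long's conjecture. They call a central configuration a {\it nondegenerate minimizer} if its Hessian is positive definite modulo rotations. They conjectured that such a configuration is collision nondegenerate and that its collision index $i(V_d;l_+)$ vanishes. Collision nondegeneracy is the hypothesis of their hyperbolicity theorem near $e=1$; see \cite{HW1} for the related Floquet asymptotics. Let $i_1(\gamma_e)$ be the Morse index of the essential part of the ERE with eccentricity $e$.

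\begin{thm}\label{thm4}
(i) For a nondegenerate minimizer, $i_1(\gamma_e)\le i_1(\gamma_0)$ for all $e\in[0,1)$.

(ii) Let $a_m$ be the equilateral triangle of unit masses with a mass $m$ at its center. It is a nondegenerate minimizer for $0<m<m_*=\frac{81+64\sqrt3}{249}$. If $1/\sqrt3\le m<m_*$, then $i_1(\gamma_e)\ge2$ for all $e\in[0,1)$. For these $m$, either $a_m$ is collision degenerate or $i(V_d;l_+)\ge2$.

(iii) There is $m\in(0,1/\sqrt3\,]$ for which $a_m$ is collision degenerate.
\end{thm}

The linear system of $a_m$ was also studied by Hu and Wu \cite{HW2}, who proved its spectral instability for all $m$ and $e$. Theorem \ref{thm4} concerns local minimizers of the potential, and it is independent of the first three theorems.

The plan of the paper is the following. In \S2.1 we determine when two Kepler motions of the same period collide. We define the family $\Gamma_\phi$ in \S2.2 and prove Theorem \ref{thm3} in \S2.3. The action of the test loops is estimated in \S3.1, and Theorems \ref{thm1} and \ref{thm2} are proved in \S3.2. In \S4 we prove Theorem \ref{thm4}.

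\section{A double ring of Kepler ellipses}

We write $\langle u,v\rangle=\operatorname{Re}(\bar uv)$. The word analytic always means real analytic.

\subsection{Regularization and collisions of two Kepler motions}

We use the variables of Levi-Civita \cite{LC}. Given $t_0\in\R$ and $A,B\in\C$ with $|A|^2+|B|^2=2$, set
\begin{equation}\label{LC}
w(s)=A\cos s+B\sin s,\qquad t(s)=t_0+2\int_0^s|w|^2,\qquad z(t(s))=w(s)^2 .
\end{equation}
Then $|w|^2+|w'|^2=2$, and $t$ is an increasing homeomorphism with $t(s+\pi)=t(s)+2\pi$. So $z$ is a continuous $2\pi$-periodic loop. Where $w\ne0$ we have $\dot z=w'/\bar w$, and one more differentiation gives \eqref{kep}.

The angular momentum is $\ell=\operatorname{Im}(\bar ww')=\operatorname{Im}(\bar AB)$. If $\ell=0$, the motion is rectilinear. If $\ell\neq0$, then $z$ is an ellipse with $\deg z=\sgn\ell$, and
\begin{equation}\label{3pi}
\int_0^{2\pi}\Big(\frac12|\dot z|^2+\frac1{|z|}\Big)dt=\int_0^\pi(|w'|^2+2)\,ds=3\pi .
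\end{equation}

The following lemma is a form of Lambert's theorem; see \cite{Al} for the history of that theorem. We include a direct proof.

\begin{lem}\label{lam}
Let $(w_j,t_j,z_j)$, $j=1,2$, be two motions \eqref{LC} with $w_1(s_1)=w_2(s_2)=w_*$. Assume that
$$
D=w_1'(s_1)-w_2'(s_2)\neq0,\qquad E=w_1'(s_1)+w_2'(s_2)\ne0 .
$$
Put $G=t_1(s_1)-t_2(s_2)$ and $\chi=2\langle w_*,D\rangle/|D|^2$. There is an absolute constant $c_0\in(0,1)$ such that, if
\begin{equation}\label{crit}
0<|G|<c_0\frac{|\chi|^3}{(1+\chi^2)^2},
\end{equation}
then $z_1(t)\ne z_2(t)$ for all $t$.
\end{lem}

\begin{proof}
Since $|w_1'(s_1)|=|w_2'(s_2)|$, the vectors $D$ and $E$ are orthogonal. Define $h,k\in(0,\pi)$ by $\cot h=\chi$ and $\cot k=2\langle w_*,E\rangle/|E|^2$. Let $u=D/(2\sin h)$ and $v=E/(2\sin k)$. Comparing values and derivatives at $r=0$, we get
\begin{align*}
w_1(s_1+r)&=u\cos(r-h)+v\cos(r-k),\\
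w_2(s_2+r)&=u\cos(r+h)+v\cos(r-k).
\end{align*}
Here $u\perp v$ and $|u|^2+|v|^2=2$.

Suppose that a collision occurs. Then $w_1(s_1+r_1)=\pm w_2(s_2+r_2)$ and $t_1(s_1+r_1)\equiv t_2(s_2+r_2)$ modulo $2\pi$, for some $r_1,r_2$. Adding $\pi$ to $r_2$ if necessary, we may take the plus sign. Thus
$$
\cos(r_1-h)=\cos(r_2+h),\qquad \cos(r_1-k)=\cos(r_2-k).
$$
Modulo $2\pi$, the first equation gives $r_1+r_2\equiv0$ or $r_1-r_2\equiv2h$. The second gives $r_1-r_2\equiv0$ or $r_1+r_2\equiv2k$. Since $2h,2k\not\equiv0$, the pair $(r_1,r_2)$ is congruent modulo $\pi$ to $(0,0)$ or to $(k+h,k-h)$.

In the first case $G\in2\pi\Z$, which contradicts \eqref{crit}. In the second case we use
$$
2\int_0^{k+h}|w_1(s_1+r)|^2dr=4\int_{-h}^k\cos^2r\,dr,\qquad
2\int_0^{k-h}|w_2(s_2+r)|^2dr=4\int_{h}^k\cos^2r\,dr .
$$
Their difference is $f(h)=4h+2\sin2h$, so $G+f(h)\in2\pi\Z$. Now $f'(h)=8\cos^2h$, and $f$ takes the values $0,2\pi,4\pi$ at $0,\pi/2,\pi$. Hence, for a suitable $c_0$,
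$$
\operatorname{dist}(f(h),2\pi\Z)\ge c_0\sin h\,|\cos h|^3=c_0\frac{|\chi|^3}{(1+\chi^2)^2}.
$$
This again contradicts \eqref{crit}.
\end{proof}

\subsection{The family and its blow up}

Let $\rho,\kappa>0$ be small. For $u\in[-1,1]$ put
$$
a(u)=1+\kappa u^2,\qquad b(u)=\sqrt{2-\rho^2a(u)^2},\qquad \vartheta(u)=4\kappa\int_0^u\frac{a(v)^2}{b(v)}\,dv .
$$
We define $\Gamma_\phi$ to be the motion \eqref{LC} with
\begin{equation}\label{fam}
A=\rho\,a(\cos\phi),\qquad B=b(\cos\phi)\,e^{i\phi},\qquad t_0=\rho^3\vartheta(\cos\phi).
\end{equation}
The family is continuous in $(\phi,t)$, analytic where $\sin\phi\ne0$, and satisfies $\Gamma_{-\phi}=\overline{\Gamma_\phi}$. Below, $a,b,\vartheta$ are evaluated at $\cos\phi$ unless another argument is shown. The angular momentum is
\begin{equation}\label{ang}
\ell(\phi)=\rho\,ab\sin\phi .
\end{equation}
For small $\rho,\kappa$, this is an odd and strictly increasing function of $\sin\phi$.

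For $\kappa=0$ all the motions pass through the point $\rho^2$ at time $0$. The parameter $\kappa$ separates them. The function $\vartheta$ is chosen so that the resulting time gap vanishes to third order where $\chi$ vanishes, as \eqref{crit} requires.

To get estimates which are uniform as $\rho\to0$, we blow up the passage near the origin. Set $s=\rho x$, $w=\rho W$ and $t=\rho^3\Theta$. Then $w'=W_x$, and
\begin{equation}\label{blow}
W(\phi,x)=a\cos\rho x+be^{i\phi}\,\frac{\sin\rho x}{\rho},\qquad
\Theta(\phi,x)=\vartheta+2\int_0^x|W|^2 .
\end{equation}
Both functions are analytic in $(\phi,x,\rho,\kappa)$, also at $\rho=0$ and at $\kappa=0$.

\begin{lem}\label{nocol}
There is $\kappa_0>0$ such that the following holds for all $\rho,\kappa\in(0,\kappa_0]$. If $\phi_1\not\equiv\phi_2$ modulo $2\pi$ and $\sin\phi_1+\sin\phi_2\ne0$, then $\Gamma_{\phi_1}(t)\ne\Gamma_{\phi_2}(t)$ for all $t$.
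\end{lem}

\begin{proof}
Write $\phi_1=\xi+\eta$ and $\phi_2=\xi-\eta$. The hypothesis says that $\sin\xi\sin\eta\cos\eta\neq0$. In Steps 1 and 2 we allow all real $\xi,\eta$ and all $\rho,\kappa$ near $0$. The error terms are uniform in these four variables. Let $a_j,b_j$ be the values of $a,b$ at $\cos\phi_j$.

{\it Step 1. An intersection point.} For small $\lambda\in\R$ put
$$
x_1=\frac1\rho\arcsin\frac{\rho\lambda\sin\phi_2}{b_1},\qquad
x_2=\frac1\rho\arcsin\frac{\rho\lambda\sin\phi_1}{b_2}.
$$
These expressions are analytic at $\rho=0$. By \eqref{blow},
$$
W(\phi_1,x_1)-W(\phi_2,x_2)
=a_1\sqrt{1-\frac{\rho^2\lambda^2\sin^2\phi_2}{b_1^2}}
-a_2\sqrt{1-\frac{\rho^2\lambda^2\sin^2\phi_1}{b_2^2}}-\lambda\sin2\eta .
$$
The difference of the first two terms is analytic in $(\cos^2\phi_1,\cos^2\phi_2,\lambda^2,\rho,\kappa)$ and antisymmetric in the first two variables. So it equals $(\cos^2\phi_1-\cos^2\phi_2)H$, where $H$ is analytic in the same variables, symmetric in the first two, and $H=\kappa+O(\lambda^2)$. Since $\cos^2\phi_1-\cos^2\phi_2=-\sin2\xi\sin2\eta$, we obtain
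$$
W(\phi_1,x_1)-W(\phi_2,x_2)=-\sin2\eta\,(\lambda+H\sin2\xi).
$$
By the implicit function theorem, $\lambda+H\sin2\xi=0$ has a unique small solution. It is analytic in $(\xi,\eta,\rho,\kappa)$, and
\begin{equation}\label{lambda}
\lambda=-\kappa\sin2\xi+O(\kappa^2\sin^2\xi).
\end{equation}
With this value of $\lambda$, define
\begin{gather*}
W_*=W(\phi_1,x_1)=W(\phi_2,x_2),\\
D=W_x(\phi_1,x_1)-W_x(\phi_2,x_2),\qquad g=\Theta(\phi_1,x_1)-\Theta(\phi_2,x_2).
\end{gather*}
These functions are analytic, and $2\pi$-periodic in $\xi$ and in $\eta$.

{\it Step 2. Orders of vanishing.} The change $\eta\mapsto-\eta$ exchanges the two indices and fixes $\lambda$. It sends $(W_*,D,g)$ to $(W_*,-D,-g)$. The change $\xi\mapsto-\xi$ sends $(\phi_1,\phi_2,\lambda)$ to $(-\phi_2,-\phi_1,-\lambda)$ and exchanges $x_1$ with $x_2$. It sends $(W_*,D,g)$ to $(\overline{W_*},-\overline D,-g)$. Thus $D$ is odd in $\eta$, while $g$ and $\langle W_*,D\rangle$ are odd in each of $\xi$ and $\eta$. By periodicity they are odd about every multiple of $\pi$ in those variables.

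We have
$$
\cos\phi_1-\cos\phi_2=-2\sin\xi\sin\eta,\qquad \sin\phi_1-\sin\phi_2=2\cos\xi\sin\eta .
$$
Also $\Theta=\vartheta+2a^2x+O(x^2)$, and the derivative of $a(u)^2/b(u)$ is $O(\kappa)$. Together with \eqref{lambda}, these facts give
\begin{align}
g&=\frac{a_1^2}{b_1}\Big[4\kappa(\cos\phi_1-\cos\phi_2)-2\lambda(\sin\phi_1-\sin\phi_2)\Big]+O(\kappa^2\sin^2\xi)\nonumber\\
&=-8\kappa\frac{a_1^2}{b_1}\sin^3\xi\,\sin\eta+O(\kappa^2\sin^2\xi).\label{gap}
\end{align}
So $g$ vanishes at least to second order on $\{\sin\xi=0\}$. Being odd there, it vanishes at least to third order. It also vanishes on $\{\kappa=0\}$ and on $\{\sin\eta=0\}$. Therefore
\begin{equation}\label{div}
g=\kappa\sin^3\xi\,\sin\eta\;U_1,\qquad D=\sin\eta\;U_2,\qquad \langle W_*,D\rangle=\sin\xi\,\sin\eta\;U_3,
\end{equation}
with analytic functions $U_1,U_2,U_3$ of $(\xi,\eta,\rho,\kappa)$.

At $\kappa=0$ we have $x_1=x_2=0$, $W_*=1$ and $D=b(e^{i\phi_1}-e^{i\phi_2})$, where $b=\sqrt{2-\rho^2}$. With \eqref{gap}, this gives
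$$
U_1=-8/b,\qquad U_2=2ibe^{i\xi},\qquad U_3=-2b\qquad\text{at }\kappa=0 .
$$
By compactness, each $|U_j|$ lies between two positive absolute constants when $\rho$ and $\kappa$ are small.

{\it Step 3. Conclusion.} Let $\rho,\kappa>0$ and $\sin\xi\sin\eta\cos\eta\ne0$. We apply Lemma \ref{lam} with $s_j=\rho x_j$, so that $w_*=\rho W_*$ and $G=\rho^3g$. We have $D\ne0$ by \eqref{div}. We have $E\neq0$ because $\operatorname{Im}(\bar w_*E)=\ell(\phi_1)+\ell(\phi_2)\ne0$, by the monotonicity of \eqref{ang}.

By \eqref{div}, $|\chi|$ is comparable with $\rho|\sin\xi|/|\sin\eta|$. Hence there are absolute constants $c,C>0$ such that
$$
\frac{|\chi|^3}{(1+\chi^2)^2}\ge c\,\rho^3|\sin^3\xi\,\sin\eta|,\qquad
0<|G|\le C\kappa\,\rho^3|\sin^3\xi\,\sin\eta| .
$$
So \eqref{crit} holds as soon as $C\kappa<c_0c$.
\end{proof}

\subsection{Length and winding numbers}

\begin{lem}\label{tan}
Let $J=[\delta,\pi-\delta]$. Fix $\kappa>0$ sufficiently small, depending on $\delta$. Then, for all sufficiently small $\rho>0$ and all $\phi\in J$, the loop $\partial_\phi\Gamma_\phi$ has no zero and has winding number $1$. Uniformly for $\phi\in J$,
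$$
\lim_{\rho\to0}\int_0^{2\pi}\frac{dt}{|\partial_\phi\Gamma_\phi(t)|}=\pi .
$$
\end{lem}

\begin{proof}
Constants in this proof may depend on $\delta$, but not on $\rho$. Differentiating at fixed $t$, we find
\begin{equation}\label{Z}
\partial_\phi\Gamma_\phi=2\Gamma_\phi Z,\qquad Z=\frac VW,\qquad V=W_\phi-\frac{\Theta_\phi}{2|W|^2}W_x .
\end{equation}
One period corresponds to $|x|\le\pi/(2\rho)$. On this interval $|W|$ is comparable with $1+|x|$, because $\sin\phi\ge\sin\delta$. Since $b_\phi=O(\rho^2)$, formula \eqref{blow} gives $W_\phi-iW=O(1)$ and $W_x=O(1)$. Thus
$$
\partial_\phi|W|^2=2\langle W,W_\phi-iW\rangle=O(1+|x|),\qquad \Theta_\phi=O((1+|x|)^2).
$$
It follows that $V-iW=O(1)$, that is,
\begin{equation}\label{out}
|Z-i|\le\frac C{1+|x|}.
\end{equation}
For $\rho=0$ this holds for all $x\in\R$.

We next examine $Z$ at $\rho=0$. There $b=\sqrt2$ and
$$
e^{-i\phi}W=ae^{-i\phi}+bx,\qquad
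e^{-i\phi}V=a_\phi e^{-i\phi}+ibx-\frac{b\,\Theta_\phi}{2|W|^2},
$$
where $a_\phi=-2\kappa\cos\phi\sin\phi$. The imaginary part of $e^{-i\phi}V$ is $bx-a_\phi\sin\phi$. It has exactly one zero $x_*$, and $x_*=O(\kappa)$. Between $0$ and $x_*$ we have $|W|^2=1+O(\kappa)$ and $\partial_\phi|W|^2=O(\kappa)$. Hence $\Theta_\phi(\phi,x_*)=-4\kappa b^{-1}\sin\phi+O(\kappa^2)$, and
$$
e^{-i\phi}V(\phi,x_*)=-2\kappa\cos^2\phi\sin\phi+2\kappa\sin\phi+O(\kappa^2)=2\kappa\sin^3\phi+O(\kappa^2).
$$
We fix $\kappa$ so small that this real number is positive for all $\phi\in J$.

Then $e^{-i\phi}V$ avoids $(-\infty,0]$. As $x$ runs through $\R$, its argument goes from $-\pi/2$ to $\pi/2$. The curve $e^{-i\phi}W$ lies in the open lower half-plane, and its argument goes from $-\pi$ to $0$. So, at $\rho=0$, the function $Z$ has no zero and the total change of its argument is $0$.

By \eqref{out}, there is $X$ independent of $\rho$ such that $|Z-i|\le\frac12$ for $|x|\ge X$. On $J\times[-X,X]$, the function $Z$ converges uniformly as $\rho\to0$. Hence, for small $\rho$, we have $|Z|\ge c(\delta,\kappa)>0$ on the whole period, and $\deg Z=0$. Since $\deg\Gamma_\phi=1$, formula \eqref{Z} gives $\deg\partial_\phi\Gamma_\phi=1$.

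Finally $dt=2|\Gamma_\phi|\,ds$. The lower bound on $|Z|$ and \eqref{out} give
$$
\int_0^{2\pi}\frac{dt}{|\partial_\phi\Gamma_\phi|}=\int_{-\pi/2}^{\pi/2}\frac{ds}{|Z(\phi,s/\rho)|}
=\pi+O\Big(\rho\log\frac1\rho\Big),
$$
with a constant depending on $\delta$ and $\kappa$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}.}
Choose $\kappa\le\kappa_0$ as in Lemma \ref{tan}. Then choose $\rho\le\kappa_0$ so small that Lemma \ref{tan} applies and the integral is less than $\pi+\delta$ on $J$. This gives (ii), the case $\phi<0$ following by conjugation. The absence of collisions in (i) is Lemma \ref{nocol}.

It remains to compute the winding numbers. Exchanging $\phi$ and $\psi$ does not change $\deg(\Gamma_\phi-\Gamma_\psi)$. Up to this exchange, every pair of distinct angles with $\sin\phi+\sin\psi>0$ is represented by $(\xi+\eta,\xi-\eta)$ with
$$
(\xi,\eta)\in(0,\pi)\times(0,\pi/2).
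$$
On this rectangle the loop $\Gamma_{\xi+\eta}-\Gamma_{\xi-\eta}$ varies continuously and never vanishes, so its winding number is constant. Taking $\xi=\pi/2$ and $\eta\to0$, we see from Lemma \ref{tan} that the constant is $1$. Conjugation gives $-1$ when $\sin\phi+\sin\psi<0$. \hfill$\square$

\section{Comparison of the actions}

In this section the masses are given by \eqref{mass}. We use the relative positions $z_j=q_j-q_0$, $1\le j\le n$, which determine the centered configuration $q$. Then
\begin{align}
\I&=\ep\sum_j\mu_j|z_j|^2-\frac{\ep^2}{1+\ep}\Big|\sum_j\mu_jz_j\Big|^2,\label{I}\\
U&=\ep\sum_j\frac{\mu_j}{|z_j|}+\ep^2\sum_{i<j}\frac{\mu_i\mu_j}{|z_i-z_j|}.\label{U}
\end{align}
Twice the kinetic energy is given by \eqref{I} with $\dot z_j$ in place of $z_j$. We compare both actions with
\begin{equation}\label{P}
P(\mu)=\min_{\theta_1,\dots,\theta_n}\ \sum_{i<j}\frac{\mu_i\mu_j}{|e^{i\theta_i}-e^{i\theta_j}|}.
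\end{equation}
In this way we avoid having to identify the minimal central configuration.

\subsection{The test loops}

Let $\Gamma_\phi$ be the family of Theorem \ref{thm3}, let $J=[\delta,\pi-\delta]$, and put
$$
K(\phi,\psi)=\int_0^{2\pi}\frac{dt}{|\Gamma_\phi(t)-\Gamma_\psi(t)|}.
$$
Note that $K(-\phi,-\psi)=K(\phi,\psi)$.

\begin{lem}\label{ker}
There is a finite constant $C_\delta$ such that
\begin{gather}
K(\phi,\psi)\le\frac{\pi+\delta}{|\phi-\psi|}+C_\delta\qquad\text{for distinct }\phi,\psi\in J,\label{same}\\
\iint_{J\times(-J)}K(\phi,\psi)\,d\phi\,d\psi\le C_\delta .\label{cross}
\end{gather}
\end{lem}

\begin{proof}
By Theorem \ref{thm3}, the quotient $(\Gamma_\phi-\Gamma_\psi)/(\phi-\psi)$ extends to a continuous function without zeros on $J\times J\times\R/2\pi\Z$. Hence $|\phi-\psi|K$ extends continuously to $J\times J$, and it is less than $\pi+\delta$ near the diagonal. Away from the diagonal $K$ is bounded. This proves \eqref{same}.

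For \eqref{cross}, let $F(\phi,\psi,t)=\Gamma_\phi(t)-\Gamma_\psi(t)$. It is analytic near the compact set $J\times(-J)\times\R/2\pi\Z$. It suffices to show that $1/|F|$ is integrable near each zero of $F$ in this set.

At such a zero $F_\psi\ne0$, by Theorem \ref{thm3}(ii). After multiplying $F$ by a complex constant, we may assume that $F_\psi=1$ there. Then $(\phi,X,t)$, with $X=\operatorname{Re}F$, are local analytic coordinates. In them $\operatorname{Im}F=Y(\phi,t)+O(X)$ with $Y$ analytic, so
$$
|F|\ge c\,(|X|+|Y(\phi,t)|).
$$

We claim that $Y\not\equiv0$. Otherwise there is a continuous function $\psi(\phi,t)$ with $\Gamma_\phi(t)=\Gamma_{\psi(\phi,t)}(t)$ locally. Theorem \ref{thm3}(i) forces $\sin\psi(\phi,t)=-\sin\phi$, so $\psi$ does not depend on $t$. Two Kepler motions with angular momenta of opposite signs would then agree on a time interval, which is impossible.

Integration in $X$ now bounds the integral of $1/|F|$ by a multiple of the integral of $1+\big|\log|Y|\big|$. The latter is locally finite, by the Weierstrass preparation theorem.
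\end{proof}

\begin{prop}\label{up}
For every $\tau>0$ there is a constant $C_\tau$ with the following property. For all $n$, $\mu$ and $\ep$, there is an analytic loop $q\in\Omega$, with all winding numbers equal to $\pm1$, such that
$$
\F(q)\le3\pi\ep+\ep^2\big((1+\tau)\pi P(\mu)+C_\tau\big).
$$
\end{prop}

\begin{proof}
Choose $\delta$ so small that $r=1-3\delta/\pi$ satisfies $(\pi+\delta)/r\le(1+\tau)\pi$. Let $\theta_1,\dots,\theta_n\in[0,2\pi)$ attain the minimum in \eqref{P}. They are distinct. For $(u_+,u_-)\in[0,\delta]^2$ put
$$
\phi_j=\begin{cases}\ \ \,\delta+u_++r\theta_j,&\theta_j<\pi,\\
-\delta-u_--r(\theta_j-\pi),&\theta_j\ge\pi.\end{cases}
$$
The angles of the first group lie in $J$, and those of the second lie in $-J$.

If $i$ and $j$ are in the same group, then $|\phi_i-\phi_j|\ge r|e^{i\theta_i}-e^{i\theta_j}|$. By \eqref{same}, such pairs contribute at most $(1+\tau)\pi P(\mu)+C_\delta$ to
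$$
S=\sum_{i<j}\mu_i\mu_jK(\phi_i,\phi_j).
$$
By \eqref{cross}, the contribution of the other pairs has mean at most $\delta^{-2}C_\delta$ over $(u_+,u_-)\in[0,\delta]^2$. So it is at most $\delta^{-2}C_\delta$ on a set of positive measure. The finitely many equations $\sin\phi_i+\sin\phi_j=0$ define a null set. We can therefore fix $(u_+,u_-)$ such that none of them holds and
$$
S\le(1+\tau)\pi P(\mu)+C_\tau,\qquad C_\tau=(1+\delta^{-2})C_\delta .
$$

Let $q$ be the loop with $z_j=\Gamma_{\phi_j}$. By Theorem \ref{thm3}, it is analytic and collision-free, and all its winding numbers are $\pm1$. We drop the nonpositive term of the kinetic energy and use \eqref{3pi} and \eqref{U}. This gives $\F(q)\le3\pi\ep+\ep^2S$.
\end{proof}

\subsection{The homographic solutions}

We first bound from below the potential of points near a circle.

\begin{lem}\label{log}
Let finitely many points of the unit circle carry positive weights $\mu_j$ with sum $\nu$, and let $d_{ij}\in[0,\pi]$ be their angular distances. For $0<h\le1$,
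$$
\sum_{i<j}\frac{\mu_i\mu_j}{d_{ij}+h}\ge\frac{\nu^2}{2\pi}\Big(\log\frac1h-1\Big)-\frac1{2h}\sum_j\mu_j^2 .
$$
In particular, for weights with sum $1$,
\begin{equation}\label{Plow}
P(\mu)\ge\frac1{2\pi}\log\frac1{\max_j\mu_j}-1 .
\end{equation}
\end{lem}

\begin{proof}
For $0<l\le\pi$, let $M_l(\theta)$ be the weight of the arc $[\theta,\theta+l]$. Its integral over the circle is $\nu l$. By the Cauchy--Schwarz inequality,
$$
\sum_{i,j}\mu_i\mu_j(l-d_{ij})_+=\int_0^{2\pi}M_l(\theta)^2d\theta\ge\frac{\nu^2l^2}{2\pi}.
$$
Since $(d+h)^{-1}=\int_0^\infty2(l-d)_+(l+h)^{-3}dl$, we get
$$
\sum_{i,j}\frac{\mu_i\mu_j}{d_{ij}+h}\ge\frac{\nu^2}\pi\int_0^\pi\frac{l^2\,dl}{(l+h)^3}
\ge\frac{\nu^2}\pi\Big(\log\frac\pi h-\frac32\Big)\ge\frac{\nu^2}\pi\Big(\log\frac1h-1\Big).
$$
Removing the diagonal terms and dividing by $2$ proves the first assertion. For \eqref{Plow}, take $h=\max_j\mu_j$ and use $\sum\mu_j^2\le h$.
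\end{proof}

\begin{lem}\label{low}
Let $\ep\le\frac14$, and let $z_1,\dots,z_n$ be the relative positions of a configuration which minimizes $\frac12\I+U$. Then
\begin{gather}
\sum_j\mu_j(|z_j|-1)^2\le4\ep\,(P(\mu)+1),\label{near}\\
\Fh\ge3\pi\ep+2\pi\ep^2\Big(\sum_{i<j}\frac{\mu_i\mu_j}{|z_i-z_j|}-1\Big).\label{Flow}
\end{gather}
\end{lem}

\begin{proof}
Let $\Delta$ be the left side of \eqref{near}. For $r>0$,
$$
\frac{r^2}2+\frac1r-\frac32=(r-1)^2\,\frac{r+2}{2r}\ge\frac{(r-1)^2}2 .
$$
Also $|\sum\mu_jz_j|^2\le\sum\mu_j|z_j|^2\le2+2\Delta$. By \eqref{Fh}, \eqref{I} and \eqref{U},
$$
\frac{\Fh}{2\pi}\ge\frac32\ep+\frac\ep4\Delta+\ep^2\Big(\sum_{i<j}\frac{\mu_i\mu_j}{|z_i-z_j|}-1\Big).
$$
This gives \eqref{Flow}. Evaluating $\frac12\I+U$ at a minimizer of \eqref{P} gives $\Fh/2\pi\le\frac32\ep+\ep^2P(\mu)$. The two bounds imply \eqref{near}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
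Fix $\mu$ and let $\ep\to0$. By \eqref{near}, all $|z_j|$ tend to $1$. By compactness and lower semicontinuity, the sum in \eqref{Flow} has lower limit at least $P(\mu)$. Thus
$$
\liminf_{\ep\to0}\ep^{-2}(\Fh-3\pi\ep)\ge2\pi(P(\mu)-1).
$$
If $P(\mu)>1$, Proposition \ref{up} bounds the upper limit in the theorem by
$$
\frac{(1+\tau)\pi P(\mu)+C_\tau}{2\pi(P(\mu)-1)} .
$$
The constant $C_\tau$ does not depend on $n$ or $\mu$. So this quotient is at most $\frac12+\tau$ once $P(\mu)$ is large enough in terms of $\tau$. By \eqref{Plow}, this holds when $\max_j\mu_j$ is small enough. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
We may assume $\sigma\le1$. In the normalization \eqref{mass}, $\mu_j=1/n$ and $\ep\le n^{-1-\sigma}$. All estimates below are for $n\to\infty$, uniformly in such $\ep$. The regular polygon gives
$$
P(\mu)\le\frac1{4n}\sum_{k=1}^{n-1}\frac1{\sin(\pi k/n)}=\frac{\log n}{2\pi}+O(1).
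$$
Proposition \ref{up}, with $\tau=\sigma/4$, provides a loop $q$ of the required kind with
\begin{equation}\label{e1}
\F(q)\le3\pi\ep+\ep^2\Big(\frac12+\frac\sigma8+o(1)\Big)\log n .
\end{equation}

Now take $z_j$ as in Lemma \ref{low}, and put $h=n^{-1/2-\sigma/4}$. Call $j$ good if $\big||z_j|-1\big|\le h/2$. By \eqref{near}, the other indices have total weight at most
$$
16\,\ep\,(P(\mu)+1)h^{-2}=O(n^{-\sigma/2}\log n)=o(1).
$$
For good $i,j$ we have $|z_i-z_j|\le d_{ij}+h$, where $d_{ij}$ is the angle between $z_i$ and $z_j$. We apply Lemma \ref{log} to the good indices. Here $\nu=1-o(1)$ and $h^{-1}\sum\mu_j^2\le(nh)^{-1}\le1$. So \eqref{Flow} gives
\begin{equation}\label{e2}
\Fh\ge3\pi\ep+\ep^2\Big(\frac12+\frac\sigma4-o(1)\Big)\log n .
\end{equation}
By \eqref{e1} and \eqref{e2}, $\F(q)<\Fh$ for all large $n$. \hfill$\square$

\begin{rem}
We have not estimated $n_0$, and the proof does not decide Long's conjecture for small $N$ or for $N$ equal masses. Both signs occur among the winding numbers of our loops. So the narrower question, in which every winding number is required to be $+1$, also remains open. Finally, we do not know whether the infimum over $\Omega$ is attained for the masses of Theorem \ref{thm1}. If it is, the minimizer is a collision-free periodic solution which is not homographic.
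\end{rem}

\section{Morse index and collision index of minimizing configurations}

We recall what is needed from \cite{MS} and \cite[\S2.1, \S5.1]{HO}. Let $R$ be the essential Hessian of a central configuration, normalized as in \cite{HO}. It is a symmetric matrix on $\R^{2N-4}$, and the configuration is a nondegenerate minimizer exactly when $R>0$. Let $\mathbb J$ be the rotation by $\pi/2$ in each of the $N-2$ coordinate planes. Then $i_1(\gamma_e)$ is the Morse index of
$$
\Q_e(y)=\int_0^{2\pi}\Big(|\dot y|^2-2\langle\mathbb J\dot y,y\rangle+\frac{\langle Ry,y\rangle}{1+e\cos t}\Big)dt
$$
on $2\pi$-periodic functions.

The configuration is collision nondegenerate if the limiting linear system along the heteroclinic orbit $l_+$ has no nonzero bounded solution. In that case $i(V_d;l_+)$ is the Maslov index of its path of unstable spaces with respect to the Dirichlet subspace $V_d$. Suppose also that $R>0$. By \cite[Theorem 1.2 and \S5.1]{HO}, the Dirichlet and Neumann Morse indices both equal $i(V_d;l_+)$ for $e$ close to $1$. The periodic index lies between them, so
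\begin{equation}\label{ci}
i_1(\gamma_e)=i(V_d;l_+)\qquad\text{for $e$ close to }1 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm4}.}
(i) Let $\Pi$ be the projection onto the Fourier modes of order $\pm1$. Since $R\ge0$,
$$
\frac{\langle Ry,y\rangle}{1+e\cos t}\ge2\langle Ry,\Pi y\rangle-(1+e\cos t)\langle R\Pi y,\Pi y\rangle .
$$
The function $\langle R\Pi y,\Pi y\rangle$ has only even harmonics. Hence the right side has the same integral as $\langle R\Pi y,\Pi y\rangle$. On the mode of order $k$, the first two terms of $\Q_e$ are at least $k^2-2|k|$ times the squared $L^2$ norm. This factor is nonnegative for $|k|\ne1$. Therefore
$$
\Q_e(y)\ge\Q_0(\Pi y).
$$
So $\Pi$ maps every negative subspace of $\Q_e$ injectively onto a negative subspace of $\Q_0$.

(ii) We use the matrix of $a_m$ given in \cite[\S5.1]{HO}, where it is also shown that $R>0$ for $m<m_*$. In the complex coordinates $u=y_1+iy_2$, $v=y_3-iy_4$, we have $\mathbb J(u,v)=(iu,-iv)$ and
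$$
R=\begin{pmatrix}3/2&-\beta\\-\beta&1+\alpha\end{pmatrix},\qquad
\alpha=\frac{\sqrt3\,(3+m)}{2(1+\sqrt3\,m)},\qquad
\beta=\frac{3\sqrt{3m(3+m)}}{2(1+\sqrt3\,m)} .
$$
For $y=\sum_k(u_k,v_k)e^{-ikt}$, the first two terms of $\Q_e(y)/2\pi$ add up to
$$
\sum_k\big((k^2-2k)|u_k|^2+(k^2+2k)|v_k|^2\big).
$$
Take
$$
y=(1+e\cos t)\big(\zeta_1e^{-it}+\zeta_2e^{-2it}\big),\qquad
\zeta_1=\Big(2\beta,\,1+\frac{e^2}6\Big),\quad \zeta_2=\Big(0,-\frac e3\Big).
$$
Apart from the constant term, its Fourier coefficients are
$$
(u_1,v_1)=(2\beta,1),\qquad(u_2,v_2)=\Big(e\beta,\,\frac e6+\frac{e^3}{12}\Big),\qquad(u_3,v_3)=\Big(0,-\frac{e^2}6\Big).
$$
So the first two terms contribute at most $-4\beta^2+3+\frac12+\frac5{12}$.

Put $\zeta=\zeta_1+\frac e2\zeta_2=(2\beta,1)$. The last term of $\Q_e(y)/2\pi$ equals
$$
\langle R\zeta,\zeta\rangle+\Big(1-\frac{e^2}4\Big)\langle R\zeta_2,\zeta_2\rangle\le2\beta^2+1+\alpha+\frac{1+\alpha}{12}.
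$$
Adding the two bounds,
$$
\frac{\Q_e(y)}{2\pi}\le5+\frac{13}{12}\alpha-2\beta^2 .
$$
At $m=1/\sqrt3$ we have $\alpha=(3\sqrt3+1)/4>\frac32$ and $\beta^2=\frac94\alpha$. There the right side is $5-\frac{41}{12}\alpha<0$. The function $\alpha$ decreases with $m$. The derivative of $\beta^2$ has the sign of $3-(3\sqrt3-2)m$, which is positive for $m\le m_*$. Hence $\Q_e(y)<0$ for $1/\sqrt3\le m<m_*$ and all $e\in[0,1)$.

The form $\Q_e$ is Hermitian in $(u,v)$, so it is negative on the real plane $\C y$. Thus $i_1(\gamma_e)\ge2$. The assertion about the collision index follows from \eqref{ci}.

(iii) Choose $m'>0$ so small that $\alpha>2\beta^2$ at $m=m'$. Then $R>I$, so $\Q_0\ge0$. By (i), $i_1(\gamma_e)=0$ for all $e$ at this mass.

Suppose that $a_m$ is collision nondegenerate for every $m\in[m',1/\sqrt3\,]$. The coefficients of the system on $l_+$ depend continuously on $m$, uniformly in time, and their limits at $\pm\infty$ are hyperbolic. By assumption its stable and unstable spaces are transversal. By the persistence of exponential dichotomies, the unstable spaces form a continuous family on $[-\infty,+\infty]\times[m',1/\sqrt3\,]$. Their limits at $\pm\infty$ are transversal to $V_d$; see \cite[\S3.2]{HO}.

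Homotopy invariance of the Maslov index now shows that $i(V_d;l_+)$ does not depend on $m$. But by \eqref{ci} it is $0$ at $m'$ and at least $2$ at $1/\sqrt3$. This contradiction proves (iii). \hfill$\square$

\end{document}
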